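\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title[An almost corona theorem]{An almost corona theorem for bounded holomorphic functions on the disk and on coverings of bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear functional on $H^\infty$ of the unit disk which is multiplicative up to an error $\varepsilon$ lies within $C\varepsilon$, in norm, of a multiplicative functional. Thus $H^\infty$ has Johnson's AMNM property, which solves the almost corona problem of Jarosz. The estimate has the optimal order. It holds also for

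(1) $H^\infty$ on every covering of a finite bordered Riemann surface, with $C$ depending on the base only;

(2) every Douglas algebra, with an absolute constant.

The proof combines Cartan's theorem B for Banach bundles on the base with a holomorphic substitute for partitions of unity along a discrete fibre. It also gives a corona theorem with solutions bounded in $\ell^r$, $0<r<1$, independently of the number of generators.
\end{abstract}

\maketitle

\section{Introduction}

In 1962 L.~Carleson \cite{C} proved the corona theorem for the algebra $H^\infty$ of bounded holomorphic functions on the unit disk $\mathbb D$. It has two equivalent forms:

\vspace*{1mm}

(A) Every character of $H^\infty$ is a weak* limit of evaluations at points of $\mathbb D$.

(B) If $f_1,\dots,f_N\in H^\infty$ and $\inf_{\mathbb D}\max_j|f_j|>0$, then $\sum_j f_jg_j=1$ for some $g_1,\dots,g_N\in H^\infty$.

\vspace*{1mm}

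This paper concerns the stability of (A). We ask what remains of it for a functional that is multiplicative only up to a small error.

\begin{definition}
Let $A$ be a commutative unital Banach algebra and $M(A)\subset A^*$ its set of characters. The \emph{defect} of $\phi\in A^*$ is
$$
\df\phi:=\sup\bigl\{|\phi(fg)-\phi(f)\phi(g)|:\ \|f\|\le1,\ \|g\|\le 1\bigr\}.
$$
The algebra $A$ is called \emph{AMNM} (``almost multiplicative functionals are near multiplicative ones'') if for every $\eta>0$ there is $\varepsilon>0$ such that $\df\phi\le\varepsilon$ implies $\dist(\phi,M(A)\cup\{0\})\le\eta$. Here and below distances between functionals are taken in the norm of $A^*$.
\end{definition}

This property was introduced by B.~E.~Johnson \cite{Jo} in 1986. He verified it for $C(K)$, for $L^1$ of a locally compact abelian group, and for the disk and polydisk algebras. K.~Jarosz \cite{Ja} proved it for singly generated uniform algebras and for certain algebras $R(K)$ and $A(\Omega)$. He also showed that $H^\infty/BH^\infty$, with $B$ a Blaschke product, is AMNM exactly when $B$ is a finite product of interpolating Blaschke products. On the other hand, S.~J.~Sidney \cite{S} constructed a uniform algebra which is not AMNM.

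None of these results covers $H^\infty$ itself. Jarosz calls a family of almost multiplicative functionals that stays away from the multiplicative ones an \emph{almost corona}, and asks in \cite{Ja} whether $H^\infty$ has one. To our knowledge the question has remained open. We show that there is no almost corona, either for the disk or for the larger class of surfaces in Example \ref{covex}.

\begin{example}[\textit{The disk}]
Let $\phi\in(H^\infty)^*$, $\phi(1)=1$, and $\df\phi=\varepsilon$. Suppose that $f_1,\dots,f_N$ lie in the unit ball of $\Ker\phi$ and $\max_j|f_j|\ge\delta$ on $\mathbb D$. Applying $\phi$ to the identity in (B), we get $1\le\varepsilon\sum_j\|g_j\|$. This bounds $\varepsilon$ from below in terms of $\delta$ and $N$, and so shows that $\phi$ is weak* close to $M(H^\infty)$ when $\varepsilon$ is small.

For closeness in norm one needs a bound that is independent of $N$. A.~Uchiyama \cite{U} showed that one can have $\sum_j|g_j(z)|\le C(\delta)$ at every point. This alone does not prevent the $N$ errors $\phi(f_jg_j)$ from adding up. We will see that the errors can be controlled once $\sum_j|g_j(z)|^{1/2}\le C(\delta)$.
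\end{example}

\begin{example}[\textit{Coverings}]
\label{covex}
By a \emph{finite bordered Riemann surface} $X_0$ we mean the interior of a compact connected Riemann surface $\overline X_0$ with non-empty boundary. Let $p:X\to X_0$ be an unbranched covering. It may be infinite, non-regular or disconnected.

The corona theorem for $H^\infty(X)$ is known, see \cite{Br} and the references there. It is obtained by means of projections that go back to F.~Forelli \cite{F} and to C.~Earle and A.~Marden \cite{EM}. An Oka--Cartan theory for algebras of holomorphic functions on coverings was developed by A.~Brudnyi and D.~Kinzebulatov \cite{BK}. We use their Banach bundle approach to pass from the disk to coverings.
\end{example}

\tableofcontents

\section{Main results}

For a complex manifold $X$ let $\widehat X\subset M(H^\infty(X))$ denote the weak* closure of the set of point evaluations.

\begin{theorem}[Almost corona theorem]
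\label{thmA}
For every finite bordered Riemann surface $X_0$ there is a constant $C=C(X_0)$ with the following property. If $p:X\to X_0$ is an unbranched covering and $\phi\in H^\infty(X)^*$, then
$$
\dist\bigl(\phi,\widehat X\cup\{0\}\bigr)\le C\df\phi .
$$
In particular, $H^\infty=H^\infty(\mathbb D)$ is AMNM.
\end{theorem}

A \emph{Douglas algebra} is a closed subalgebra of $L^\infty(\partial\mathbb D)$ containing $H^\infty$.

\begin{corollary}
\label{douglas}
There is an absolute constant $C$ such that
$$\dist(\phi,M(A)\cup\{0\})\le C\df\phi$$
for every Douglas algebra $A$ and every $\phi\in A^*$.
\end{corollary}

The same tools strengthen statement (B). For the disk and $r=1$ the next result is Uchiyama's theorem.

\begin{theorem}[Corona theorem with $\ell^r$ bounds]
\label{thmB}
Let $X_0$ be a finite bordered Riemann surface, $0<r\le1$ and $0<\delta<1$. There is $C=C(X_0,r,\delta)$ with the following property. If $p:X\to X_0$ is an unbranched covering, and $f_1,\dots,f_N\in H^\infty(X)$ satisfy $\delta\le\max_j|f_j|\le1$ on $X$, then there are $g_1,\dots,g_N\in H^\infty(X)$ such that
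$$
\sum_jf_jg_j=1\quad\text{and}\quad\sum_j|g_j|^r\le C\quad\text{on }X .
$$
\end{theorem}

In \cite{BK} local data on a covering are glued in two steps. Functions of the fibre variable alone are holomorphic, so along the compactified fibre one may use ordinary partitions of unity. What remains is a problem with Banach space values on the Stein base, which is solved by Cartan's theorem B. We use the second of these steps.

Along the base, theorem B produces a projection that lifts an almost multiplicative functional from $X$ to a trivial covering $\mathbb D\times G$ and preserves the order of its defect.

Inside the disk our argument resembles the fibre step, with one difference. The disk covers a compact surface, but the fibres of that covering violate the Blaschke condition. Hence the characteristic functions of the sheets have no holomorphic substitutes with bounded sum of moduli. Our analogue of the fibre depends on the data. We cut the disk into a sparse family of regions, on each of which a bounded number of the $f_j$ already satisfy the corona condition. For such a family the substitutes do exist. This yields a character near $\phi$, and one step of Newton's method in its Gleason part gives the linear estimate.

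\begin{remark}
(1) For $\df\phi=0$ Theorem \ref{thmA} is the corona theorem for $H^\infty(X)$. We do not give a new proof of Carleson's theorem: its $\ell^2$ version is one of our tools.

(2) Several ingredients adapt classical ideas. The stopping time in Lemma \ref{stoplem} is a variant of Carleson's construction of contours, see \cite[Ch.~VIII]{G}. Damping a weight by the contributions of smaller scales, as in Lemma \ref{partlem}, is in the spirit of P.~Jones \cite{Jn} and J.~Bourgain \cite{Bo}. Lemma \ref{factlem} and the analytic disks used in subsection \ref{trivproof} come from K.~Hoffman's theory \cite{H}. Projections satisfying only condition \eqref{theta1} below are of the kind constructed in \cite{F,EM,Br}; what we add is \eqref{theta2}.
\end{remark}

\section{Examples}

\begin{example}
Theorem \ref{thmA} applies to every plane domain bounded by finitely many disjoint Jordan curves. It applies also to all coverings of such a domain, which include surfaces of infinite genus. With $X_0=\mathbb D$ it applies to $H^\infty(\mathbb D\times G)$ for any discrete set $G$.
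\end{example}

\begin{example}[Order of the estimate]
If $\chi$ is multiplicative and $\|\phi-\chi\|=t$, then $\df\phi\le t(3+t)$, see \eqref{perturb} below. So for small defects the two sides of the inequality in Theorem \ref{thmA} are comparable.
\end{example}

\begin{example}[Dependence on the base]
The constant in Theorem \ref{thmA} cannot be chosen independently of $X_0$. We use Rosay's form of Cole's counterexample to the corona theorem; cf.\ also \cite{S}. For $n\ge2$ let
$$
X_0=\Bigl\{(z,w)\in\mathbb D^2:\ w^n=\frac{z^n-2^{-n}}{1-2^{-n}z^n}\Bigr\},\qquad
\phi(f)=\frac1n\sum_{\omega^n=1}f(\omega/2,0).
$$
If $|z|\le1/4$, then $|w|^n\ge2^{-n-2}$ and so $|w|\ge 1/4$. Since $\phi(1)=1$ and $\phi(z)=\phi(w)=0$, we get $\dist(\phi,\widehat X_0\cup\{0\})\ge1/4$.

The mean of $f$ over the points above $z$ is a function $F\in H^\infty$ with $\|F\|\le\|f\|$ and $F(\omega/2)=f(\omega/2,0)$. The mean of any function in the unit ball of $H^\infty$ over the points $\omega/2$ differs from its value at $0$ by at most $2^{1-n}$. Applying this to two such functions and to their product, we obtain $\df\phi\le 6\cdot2^{-n}$.
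\end{example}

\section{Proofs: preliminaries}

\subsection{Almost multiplicative functionals}

We call $\phi$ \emph{unital} if $\phi(1)=1$. Directly from the definition,
\begin{equation}
\label{perturb}
\df\phi'\le\df\phi+\|\phi-\phi'\|\,(1+\|\phi\|+\|\phi'\|).
\end{equation}

\begin{lemma}
\label{basiclem}
Let $A$ be a unital Banach algebra of bounded functions with the supremum norm, $\phi\in A^*$ and $\varepsilon=\df\phi$. The following is true:
\begin{enumerate}
\item[(1)] $\|\phi\|\le1+\varepsilon$.
\item[(2)] If $\varepsilon\le1/10$, then either $\|\phi\|\le2\varepsilon$, or there is a unital $\phi'$ with $\|\phi-\phi'\|\le2\varepsilon$ and $\df\phi'\le8\varepsilon$.
\item[(3)] If $u_j,v_j\in A$ $(1\le j\le N)$ satisfy $\sum_j|u_j|\le1$ and $\sum_j|v_j|\le K$ pointwise, then
$$
\Bigl|\phi\Bigl(\sum_ju_jv_j\Bigr)\Bigr|\le K\varepsilon+K\|\phi\|\max_j|\phi(u_j)| .
$$
\end{enumerate}
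\end{lemma}

\begin{proof}
(1) follows from $\|\phi\|^2\le\|\phi\|+\varepsilon$.

(2) Taking $g=1$ in the definition of the defect, we get $\|\phi\|\,|1-\phi(1)|\le\varepsilon$. If $|1-\phi(1)|\ge1/2$, then $\|\phi\|\le2\varepsilon$. Otherwise set $\phi'=\phi/\phi(1)$ and use \eqref{perturb}.

(3) Let $\beta(f,g)=\phi(fg)-\phi(f)\phi(g)$. The sum $\sum_j\beta(u_j,v_j)$ is the average of $\beta(\sum_j\sigma_ju_j,\sum_j\sigma_jv_j)$ over all signs $\sigma_j=\pm1$. Hence its modulus is at most $K\varepsilon$. Moreover, for suitable unimodular constants $c_j$ we have $\sum_j|\phi(v_j)|=\phi(\sum_jc_jv_j)\le K\|\phi\|$.
\end{proof}

By (1) and (2), in Theorem \ref{thmA} and Corollary \ref{douglas} it suffices to consider unital functionals whose defect is below a fixed threshold. Indeed, if $\df\phi\ge\varepsilon_0$, then $\|\phi\|\le(1+1/\varepsilon_0)\df\phi$.

\subsection{Bounded functions in the half-plane}

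We replace the disk by the upper half-plane $\mathbb H$. For a bounded half-open interval $I\subset\mathbb R$ we set
$$
Q(I)=I\times(0,|I|\,],\qquad T(I)=I\times(|I|/2,|I|\,].
$$
If $f\in H^\infty(\mathbb H)$ and $\|f\|\le1$, then $2y|f'(x+iy)|\le1$ by the Schwarz lemma. We use three further classical facts.

\begin{enumerate}
\item[(F1)] (\cite[Ch.~VIII, Thm.~3.2]{G}) For $0<\delta<1$ there is $\alpha\in(0,\delta)$ such that, whenever $\|f\|\le1$ and $\sup_{T(I)}|f|\ge\delta$, the vertical projection of $\{z\in Q(I):|f(z)|\le\alpha\}$ to $\mathbb R$ has length at most $|I|/2$.

\item[(F2)] (\cite[Ch.~VI, \S3]{G}) If $\|f\|\le1$, then $\iint_{Q(I)}|f'|^2y\,dx\,dy\le C|I|$, where $C$ is an absolute constant.

\item[(F3)] (\cite{R,T,U}) For $c>0$ there is $K(c)$, independent of $N$, such that if $F_1,\dots,F_N\in H^\infty(\mathbb H)$ and $c^2\le\sum_j|F_j|^2\le1$, then $\sum_jF_jk_j=1$ for some $k_j\in H^\infty(\mathbb H)$ with $\sum_j|k_j|^2\le K(c)^2$.
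\end{enumerate}

The next lemma is a quantitative form of Hoffman's factorization theorem. We prove it in the Appendix.

\begin{lemma}
\label{factlem}
For every $\kappa\in(0,1/2)$ there is $\tau(\kappa)>0$ with the following property. Each $f$ in the unit ball of $H^\infty(\mathbb H)$ is a product $f_1f_2$ of two functions in this ball such that, at every point $z=x+iy$,
$$
|f(z)|+2y|f'(z)|<\tau(\kappa)\quad\Longrightarrow\quad|f_1(z)|\le\kappa\ \text{ and }\ |f_2(z)|\le\kappa .
$$
\end{lemma}

\subsection{Coverings and Banach bundles}
\label{covsect}

By a theorem of Ahlfors \cite{A} there is a proper holomorphic map $\psi:X_0\to\mathbb D$. By reflection it extends to a meromorphic function on the Schottky double of $X_0$, with no critical points on $\partial X_0$. Choose $R>1$ such that $\psi$ has no critical values $a$ with $1\le|a|<R$, and let $X_1=\{|\psi|<R\}$. Fix $R_0\in(1,R)$.

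The surface $X_1$ is open, hence Stein. It contains $\overline X_0$, and $\psi:X_1\to\{|a|<R\}$ is proper. Since $X_1\setminus X_0$ is a union of collars, the inclusion $X_0\subset X_1$ is a homotopy equivalence.

Let $q:\widetilde X_1\to X_1$ be the universal covering. Its deck group $\Gamma$ is finitely generated. The set $\widetilde X_0=q^{-1}(X_0)$ is the universal covering of $X_0$, so it is biholomorphic to $\mathbb H$.

Given a covering $p:X\to X_0$, we set
$$
Y=\{(\xi,x)\in\widetilde X_0\times X:\ q(\xi)=p(x)\}.
$$
This is a covering of $\widetilde X_0$, so $Y\cong\mathbb H\times G$ for a discrete set $G$. The surjection $Y\to X$ embeds $H^\infty(X)$ isometrically in $H^\infty(Y)$. The restriction of an element of $\widehat Y$ to $H^\infty(X)$ belongs to $\widehat X$.

Finally, we need Cartan's theorem B in the form due to Bungart and Leiterer \cite{Bu,L}: \emph{if $E$ is a holomorphic Banach vector bundle on a Stein manifold $W$, then $H^1(W,\mathcal O(E))=0$.}

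\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and Corollary \ref{douglas}}

The proofs rest on three propositions.

\begin{proposition}
\label{baseprop}
Let $0<r\le1$. There is $C=C(X_0,r)$ such that for every $a\in\mathbb C$ with $|a|\le R_0$ there is a holomorphic function $\theta$ on $\widetilde X_0$ satisfying, for all $x\in X_0$,
\begin{gather}
\label{theta1}
\sum_{\xi\in q^{-1}(x)}\theta(\xi)=1,\qquad\sum_{\xi\in q^{-1}(x)}|\theta(\xi)|^r\le C,\\
\label{theta2}
\sum_{\xi,\xi'\in q^{-1}(x),\ \xi\ne\xi'}|\theta(\xi)\theta(\xi')|\le C\,|\psi(x)-a| .
\end{gather}
\end{proposition}

\begin{proposition}
\label{fibreprop}
For $0<\delta<1$ and $m\in\mathbb N$ there is $K=K(\delta,m)$ with the following property. If $f_1,\dots,f_N\in H^\infty(\mathbb H)$ and $\delta\le\max_j|f_j|\le1$ on $\mathbb H$, then there are $h_j,k_j\in H^\infty(\mathbb H)$ such that
$$
\sum_jf_jh_j^mk_j=1,\qquad\sum_j|h_j|\le1,\qquad\max_j|k_j|\le K\quad\text{on }\mathbb H .
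$$
\end{proposition}

Since $K$ does not depend on the data, we may apply Proposition \ref{fibreprop} on each sheet separately. Thus it holds with $\mathbb H\times G$ in place of $\mathbb H$. The same is true of Lemma \ref{factlem}.

\begin{proposition}
\label{trivprop}
There are absolute constants $\varepsilon_1,C_1>0$ such that, if $Y=\mathbb H\times G$ and $\phi\in H^\infty(Y)^*$ is unital with $\df\phi\le\varepsilon_1$, then $\dist(\phi,\widehat Y)\le C_1\df\phi$.
\end{proposition}

These propositions are proved in subsections \ref{baseproof}, \ref{fibreproof} and \ref{trivproof}.

Let $Y$ be as in subsection \ref{covsect}. Given $\theta$ satisfying \eqref{theta1}, define
$$
(PF)(x):=\sum_{\xi\in q^{-1}(p(x))}\theta(\xi)F(\xi,x),\qquad F\in H^\infty(Y),\quad x\in X .
$$
Locally this is a pointwise convergent series of holomorphic functions with uniformly bounded partial sums, so $PF$ is holomorphic. Thus $P$ maps $H^\infty(Y)$ to $H^\infty(X)$, and
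$$
\|P\|\le C^{1/r},\qquad P1=1,\qquad P(fF)=f\,PF\quad\text{for }f\in H^\infty(X).
$$

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\phi$ be unital with $\varepsilon:=\df\phi\le R_0-1$. Put $a=\phi(\psi\circ p)$ and $u=\psi\circ p-a$. Then $|a|\le1+\varepsilon\le R_0$, $\|u\|\le1+R_0$ and $\phi(u)=0$. Take $\theta$ from Proposition \ref{baseprop} for this $a$ and $r=1$, and let $P$ be the corresponding operator.

Let $F_1,F_2$ lie in the unit ball of $H^\infty(Y)$. By the first relation in \eqref{theta1}, the value of $P(F_1F_2)-PF_1\cdot PF_2$ at $x$ equals
$$
\frac12\sum_{\xi\ne\xi'}\theta(\xi)\theta(\xi')\bigl(F_1(\xi,x)-F_1(\xi',x)\bigr)\bigl(F_2(\xi,x)-F_2(\xi',x)\bigr),
$$
where $\xi,\xi'$ run over $q^{-1}(p(x))$. By \eqref{theta2} its modulus is at most $2C|u(x)|$. The zeros of $u$ are isolated, so by the removable singularity theorem
$$
P(F_1F_2)=PF_1\cdot PF_2+uH,\qquad H\in H^\infty(X),\quad\|H\|\le2C .
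$$
Since $\phi(u)=0$, we have $|\phi(uH)|\le2C(1+R_0)\varepsilon$. Therefore
$$
\df(\phi\circ P)\le C'\varepsilon,\qquad C':=C^2+2C(1+R_0).
$$
The functional $\phi\circ P$ is unital and extends $\phi$. If $C'\varepsilon\le\varepsilon_1$, then Proposition \ref{trivprop} gives $\dist(\phi\circ P,\widehat Y)\le C_1C'\varepsilon$. Restricting to $H^\infty(X)$, we obtain $\dist(\phi,\widehat X)\le C_1C'\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose an integer $m\ge1/r$ and apply Proposition \ref{fibreprop} to the $f_j$, regarded as functions on $Y$. The functions $G_j=h_j^mk_j$ satisfy $\sum_jf_jG_j=1$ and $\sum_j|G_j|^r\le K^r$. Take $\theta$ from Proposition \ref{baseprop} with $a=0$, and set $g_j=PG_j$. Then $\sum_jf_jg_j=1$. Since $t\mapsto t^r$ is subadditive,
$$
\sum_j|g_j(x)|^r\le\sum_\xi|\theta(\xi)|^r\sum_j|G_j(\xi,x)|^r\le CK^r . \qedhere
$$
\end{proof}

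\begin{proof}[Proof of Corollary \ref{douglas}]
By the Chang--Marshall theorem \cite[Ch.~IX, Thm.~3.1]{G}, the functions $\bar uh$, where $h\in H^\infty$ and $u$ is an inner function with $\bar u\in A$, form a dense subalgebra $A_0$ of $A$.

Let $\phi$ be unital with small defect $\varepsilon$. By Theorem \ref{thmA} there is $\chi\in M(H^\infty)$ with $\|\phi|_{H^\infty}-\chi\|\le C\varepsilon$. For $u$ as above and every $n\ge1$,
$$
1-\varepsilon\le|\phi(u^n)|\,|\phi(\bar u^n)|\le(|\chi(u)|^n+C\varepsilon)(1+\varepsilon).
$$
If $\varepsilon$ is below an absolute threshold, this forces $|\chi(u)|=1$. Hence the formula $\widetilde\chi(\bar uh)=\chi(h)/\chi(u)$ defines a multiplicative functional of norm one on $A_0$. It extends to a character of $A$.

Let $f=\bar uh$ and $\|f\|=\|h\|\le1$. Then $|\phi(f)-\widetilde\chi(f)|=|\chi(u)\phi(f)-\chi(h)|$, which is at most
$$
|\chi(u)-\phi(u)|\,|\phi(f)|+|\phi(u)\phi(f)-\phi(h)|+|\phi(h)-\chi(h)|\le(3C+1)\varepsilon . \qedhere
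$$
\end{proof}

\subsection{Proof of Proposition \ref{baseprop}}
\label{baseproof}

Let $|\gamma|$ be the word length on $\Gamma$ for a finite generating set. Choose $\beta>0$ with $\sum_\gamma e^{-\beta r|\gamma|}<\infty$. Let $\mathcal E$ be the Banach space of functions $c$ on $\Gamma$ with norm $\|c\|=\sum_\gamma|c(\gamma)|e^{\beta|\gamma|}$.

Over a coordinate disk in $X_1$, a choice of sheet identifies the fibres of $q$ with $\Gamma$. Two such identifications differ by a translation. Translations are bounded invertible operators on $\mathcal E$, and they preserve the functional $\Sigma c=\sum_\gamma c(\gamma)$. We thus obtain a flat holomorphic Banach bundle $E$ on $X_1$ with fibre $\mathcal E$, and its flat subbundle $E_0=\Ker\Sigma$. Holomorphic sections of $E$ over $U$ are holomorphic functions on $q^{-1}(U)$.

Since $|c(\gamma)|\le\|c\|e^{-\beta|\gamma|}$, for every continuous section $v$ of $E$ the sums
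$$
\sum_{\xi\in q^{-1}(x)}|v(\xi)|^r\qquad\text{and}\qquad|v|_1(x):=\sum_{\xi\in q^{-1}(x)}|v(\xi)|
$$
are bounded on compact sets.

The characteristic function of a sheet is a local holomorphic section $s$ of $E$ with $\Sigma s=1$. The differences of such sections form a cocycle with values in $E_0$. By theorem B there is a global holomorphic section $s_0$ of $E$ with $\Sigma s_0=1$.

Fix $a_0$ with $|a_0|\le R_0$. Take a disk $\Delta$ centred at $a_0$ so small that $U=\psi^{-1}(\Delta)$ is a finite disjoint union of disks. Choose one sheet over each of them, and let $s$ be the characteristic function of the union of these sheets.

Pull $E$ and $E_0$ back to the Stein manifold $W=X_1\times\Delta$. It is covered by the open sets
$$
W_1=U\times\Delta,\qquad W_2=\{(x,a)\in W:\psi(x)\ne a\}.
$$
On $W_1\cap W_2$ the quotient $(s-s_0)/(\psi-a)$ is a holomorphic section of $E_0$. By theorem B it equals $v_1-v_2$, where $v_i$ is a holomorphic section of $E_0$ on $W_i$. So the formulas
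$$
\theta=s-(\psi-a)v_1\ \text{ on }W_1,\qquad\theta=s_0-(\psi-a)v_2\ \text{ on }W_2
$$
define a holomorphic section of $E$ on $W$ with $\Sigma\theta=1$.

Let $\Delta''\Subset\Delta'\Subset\Delta$ be concentric disks. Compactness of $\overline X_0\times\overline{\Delta''}$ gives \eqref{theta1}, uniformly in $a\in\Delta''$. It also gives \eqref{theta2} at points with $\psi(x)\notin\Delta'$, since there $|\psi(x)-a|$ is bounded below.

Let $\psi(x)\in\Delta'$. In each pair $\xi\ne\xi'$ at least one point lies off the chosen sheet. Hence the sum in \eqref{theta2} is at most
$$
2\,|\theta|_1\,|\theta-s|_1=2\,|\theta|_1\,|v_1|_1\,|\psi(x)-a| .
$$
The factor $|\theta|_1|v_1|_1$ is bounded on the compact set $\psi^{-1}(\overline{\Delta'})\times\overline{\Delta''}$. Finitely many disks $\Delta''$ cover $\{|a|\le R_0\}$, and the proposition follows.\qed

\subsection{Auxiliary results on Carleson families}

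Fix a half-open interval $I_0$, and let $\mathcal D$ be the set of its dyadic subintervals, including $I_0$. The sets $T(I)$, $I\in\mathcal D$, partition $Q(I_0)$.

\begin{definition}
A family $\mathcal F\subset\mathcal D$ containing $I_0$ is called \emph{$M$-Carleson} if
$$
\sum_{J\in\mathcal F,\ J\subset L}|J|\le M|L|\qquad\text{for all }L\in\mathcal D .
$$
For $I\in\mathcal D$ we denote by $I^*$ the smallest member of $\mathcal F$ containing $I$. For $J\in\mathcal F$ we set $\Omega(J)=\bigcup_{I^*=J}T(I)$.
\end{definition}

The regions $\Omega(J)$ partition $Q(I_0)$. They play the role of sheets, and $\mathcal F$ that of the fibre.

\begin{lemma}
\label{stoplem}
For $0<\delta<1$ there are positive constants $M,n_0,\alpha$ with the following property. Suppose that $f_1,\dots,f_N\in H^\infty(\mathbb H)$ and $\delta\le\max_j|f_j|\le1$ on $\mathbb H$. Then for every $I_0$ there are an $M$-Carleson family $\mathcal F$ and sets $S(J)\subset\{1,\dots,N\}$, $J\in\mathcal F$, of at most $n_0$ elements each, such that
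$$
\max_{j\in S(J)}|f_j|\ge\alpha/2\quad\text{on }\Omega(J).
$$
\end{lemma}

\begin{proof}
On $T(I)$ we have $|f_j'|\le1/|I|$. Take a $(\delta|I|/2)$-net in $T(I)$, and at each of its points choose an index with $|f_j|\ge\delta$. This gives a set $S_0(I)$ of at most $C\delta^{-2}$ indices such that $\max_{j\in S_0(I)}|f_j|\ge\delta/2$ on $T(I)$.

Let $\alpha<\delta$ be as in (F1). We construct a family $\mathcal F_1$ by generations, starting from $I_0$. For $J\in\mathcal F_1$ choose $j(J)$ with $\sup_{T(J)}|f_{j(J)}|\ge\delta$. The successors of $J$ are the maximal dyadic intervals $I\subset J$ with $\sup_{T(I)}|f_{j(J)}|\le\alpha$. By (F1) their total length is at most $|J|/2$. Hence $\mathcal F_1$ is $2$-Carleson.

For $I\in\mathcal D$ let $I^\circ$ be the smallest member of $\mathcal F_1$ containing $I$, and let $f_I:=f_{j(I^\circ)}$. By construction $\sup_{T(I)}|f_I|>\alpha$. Put
$$
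\mathcal F_2=\Bigl\{I\in\mathcal D:\ \inf_{T(I)}|f_I|<\alpha/2\Bigr\}.
$$
If $I\in\mathcal F_2$, then $|f_I'|\ge\alpha/(4|I|)$ at some point of $T(I)$. Let $B_I$ be the disk of radius $|I|/4$ centred at that point. By the mean value inequality,
$$
\iint_{B_I}|f_I'|^2y\,dx\,dy\ge c\,\alpha^2|I|
$$
with an absolute constant $c>0$. The disks $B_I$ have bounded overlap, and $B_I\subset Q(3L)$ whenever $I\subset L$. So (F2), applied to $f_{j(J)}$, gives for all $J\in\mathcal F_1$ and $L\in\mathcal D$
$$
\sum_{I\in\mathcal F_2,\ I^\circ=J,\ I\subset L}|I|\le C\alpha^{-2}\min(|J|,|L|).
$$
If $I\subset L$, then either $I^\circ=L^\circ$ or $I^\circ\subset L$. Summing over $J$, we see that the members of $\mathcal F_2$ contained in $L$ have total length at most $3C\alpha^{-2}|L|$. Thus $\mathcal F=\mathcal F_1\cup\mathcal F_2$ is $M$-Carleson with $M=2+3C\alpha^{-2}$.

Set $S(J)=S_0(J)\cup\{j(J^\circ)\}$. On $T(J)$ the required bound holds by the choice of $S_0(J)$. If $I^*=J$ and $I\ne J$, then $I\notin\mathcal F_2$ and $I^\circ=J^\circ$. Hence $|f_{j(J^\circ)}|\ge\alpha/2$ on $T(I)$.
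\end{proof}

Let $\mathcal P_z$ denote the Poisson kernel of $\mathbb H$ at $z$.

\begin{lemma}
\label{partlem}
There is an absolute constant $C_0$ such that for every $M$-Carleson family $\mathcal F$ there are Borel functions $w_J:\mathbb R\to[0,1]$, $J\in\mathcal F$, satisfying
$$
\sum_{J\in\mathcal F}w_J\le C_0\ \text{ on }\mathbb R,\qquad\int_{\mathbb R}\mathcal P_z\log w_J\,dx\ge-C_0M\ \text{ for }z\in\Omega(J).
$$
\end{lemma}

\begin{proof}
Note that $M\ge1$. For $I\in\mathcal D$, $J\in\mathcal F$ and $x\in\mathbb R$ define
\begin{gather*}
t_I(x)=1+\frac{\dist(x,I)}{|I|},\qquad
\rho_I(x)=\log t_I(x)+\sum_{L\in\mathcal F,\ |L|\le|I|}t_L(x)^{-2},\\
w_J(x)=\sup_{I^*=J}e^{-4\rho_I(x)} .
\end{gather*}

(1) We first prove the integral estimate. Let $z\in T(I)$ and $I^*=J$. Then $\log w_J\ge-4\rho_I$ and $\mathcal P_z\le2|I|^{-1}t_I^{-2}$. The integral of $|I|^{-1}t_I^{-2}\log t_I$ is an absolute constant, so it remains to treat the sum in $\rho_I$.

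Let $L\subset I'$, where $I'\in\mathcal D$ and $|I'|=|I|$. Put $d=1+\dist(I,I')/|I|$. Then
$$
d\le t_I(x)+\dist(x,L)/|I|\qquad\text{for all }x .
$$
So at each point either $t_I\ge d/2$ or $t_L\ge d|I|/(2|L|)$. Since $\int t_L^{-2}dx=3|L|$ and $\int t_I^{-2}dx=3|I|$, we get
$$
\int t_I^{-2}t_L^{-2}\,dx\le\frac{4}{d^2}\cdot3|L|+\frac{4|L|^2}{d^2|I|^2}\cdot3|I|\le\frac{24|L|}{d^2}.
$$
The sum over all $L\in\mathcal F$ contained in $I'$ is at most $24M|I|d^{-2}$. Summing over $I'$, we obtain $\int\mathcal P_z\,\rho_I\,dx\le CM$, as required.

(2) We now bound $\sum_Jw_J$. Fix $x$ and an integer $n\ge1$, and let $\mathcal D_n=\{I\in\mathcal D:\rho_I(x)\le n\}$. We claim that
\begin{equation}
\label{count}
\#\{I^*:I\in\mathcal D_n\}\le3e^{3n}.
\end{equation}
We may assume that $\mathcal D_n\neq\varnothing$. Let $\ell$ be the largest length of an interval in $\mathcal D_n$. Then
$$
\sum_{L\in\mathcal F,\ |L|\le\ell}t_L(x)^{-2}\le n .
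$$
Let $I\in\mathcal D_n$. Every dyadic $I'\supset I$ satisfies $t_{I'}(x)\le t_I(x)\le e^n$.

If $|I^*|\le\ell$, then $I^*$ contributes at least $e^{-2n}$ to the last sum. There are at most $ne^{2n}$ such intervals $I^*$.

If $|I^*|>\ell$, then $I^*=(I')^*$, where $I'\supset I$ is the dyadic interval of length $\ell$. At most $2e^n$ dyadic intervals of length $\ell$ satisfy $t_{I'}(x)\le e^n$. This proves \eqref{count}.

If $w_J(x)>e^{-4n}$, then $J=I^*$ for some $I\in\mathcal D_n$. Therefore
$$
\sum_Jw_J(x)\le\sum_{n\ge1}3e^{3n}e^{-4(n-1)},
$$
and the right-hand side is an absolute constant.
\end{proof}

\subsection{Proof of Proposition \ref{fibreprop}}
\label{fibreproof}

We first find $c=c(\delta)>0$ and $h_1,\dots,h_N\in H^\infty(\mathbb H)$ such that
\begin{equation}
\label{dominate}
\sum_j|h_j|\le1\qquad\text{and}\qquad\max_j|f_jh_j|\ge c .
\end{equation}
Fix $I_0$, and take $\mathcal F$, $S(J)$ and $w_J$ from Lemmas \ref{stoplem} and \ref{partlem}. Set
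$$
V_j=\frac1{n_0C_0}\sum_{J:\ j\in S(J)}w_J,\qquad\text{so that}\quad\sum_jV_j\le1\ \text{ on }\mathbb R .
$$
If $j$ belongs to no $S(J)$, put $h_j=0$. Otherwise $\log V_j$ is integrable against the Poisson kernel, and we let $h_j$ be an outer function with boundary modulus $V_j$.

By Jensen's inequality $|h_j(z)|\le\int\mathcal P_zV_j\,dx$, so $\sum_j|h_j|\le1$. If $z\in\Omega(J)$ and $j\in S(J)$, then
$$
|h_j(z)|=\exp\int\mathcal P_z\log V_j\,dx\ge\frac{e^{-C_0M}}{n_0C_0}.
$$
By Lemma \ref{stoplem}, the second inequality in \eqref{dominate} holds on $Q(I_0)$ with $c=\alpha e^{-C_0M}/(2n_0C_0)$. This constant does not depend on $I_0$ or $N$. Take $I_0=[-n,n)$ and let $n\to\infty$. Since $N$ is finite, Montel's theorem gives \eqref{dominate} on all of $\mathbb H$.

The functions $F_j=f_jh_j^m$ satisfy $|f_jh_j|^m\le|F_j|\le|h_j|$. Hence $c^{2m}\le\sum_j|F_j|^2\le1$, and (F3) provides the required functions $k_j$.\qed

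\subsection{Proof of Proposition \ref{trivprop}}
\label{trivproof}

Let $\varepsilon=\df\phi\le1$ and $t=\dist(\phi,\widehat Y)$.

(1) We show that for every $\delta\in(0,1)$,
\begin{equation}
\label{qual}
\varepsilon<\frac1{3K(\delta,2)}\quad\Longrightarrow\quad t\le3\delta .
\end{equation}
Suppose that $f_1,\dots,f_N$ lie in the unit ball of $\Ker\phi$ and $\max_j|f_j|\ge\delta$ on $Y$. Apply Proposition \ref{fibreprop} with $m=2$, and put $u_j=f_jh_j$ and $v_j=h_jk_j$. Then
$$
\sum_ju_jv_j=1,\qquad\sum_j|u_j|\le1,\qquad\sum_j|v_j|\le K:=K(\delta,2).
$$
Since $\phi(f_j)=0$, we have $|\phi(u_j)|\le\varepsilon$. Lemma \ref{basiclem} now gives
$$
1\le K\varepsilon+K(1+\varepsilon)\varepsilon\le3K\varepsilon<1,
$$
a contradiction.

Consequently the weak* compact sets $\{\chi\in\widehat Y:|\chi(f)|\le\delta\}$, with $f$ in the unit ball of $\Ker\phi$, have the finite intersection property. Let $\chi$ belong to all of them. If $\|f\|\le1$, then $f-\phi(f)$ lies in $\Ker\phi$ and has norm at most $3$. So $|\chi(f)-\phi(f)|\le3\delta$, which proves \eqref{qual}.

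\medskip

(2) Let $\tau_0=\tau(1/8)$ be the constant of Lemma \ref{factlem}, and set
$$
K_0=2+4/\tau_0,\qquad t_0=1/(2K_0+4K_0^2).
$$
By \eqref{qual} we can choose $\varepsilon_1$ so that $\varepsilon\le\varepsilon_1$ implies $t\le t_0$. We show that then $t\le2K_0\varepsilon$.

The norm is weak* lower semicontinuous, so $t=\|\phi-\chi\|$ for some $\chi\in\widehat Y$. There is an ultrafilter $\mathcal U$ on $Y$ such that $\chi(f)=\lim_{\mathcal U}f$. We write points of $Y$ as $(x+iy,g)$ and define, for $\zeta\in\mathbb D$,
$$
\chi_\zeta(f)=\lim_{\mathcal U}f\Bigl(x+iy\,\frac{1+\zeta}{1-\zeta},\,g\Bigr),\qquad D(f)=\lim_{\mathcal U}\,2iyf'(x+iy,g).
$$
Then $\chi_\zeta\in\widehat Y$ and $\chi_0=\chi$. By Montel's theorem the function $\zeta\mapsto\chi_\zeta(f)$ is holomorphic and bounded by $\|f\|$, and its derivative at $0$ is $D(f)$. The Cauchy estimates give
\begin{equation}
\label{taylor}
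\|D\|\le1,\qquad\|\chi_\zeta-\chi-\zeta D\|\le2|\zeta|^2\quad\text{for }|\zeta|\le1/2 .
\end{equation}

Suppose that $\|f\|\le1$, $\chi(f)=0$ and $|D(f)|<\tau(\kappa)$. Factor $f=f_1f_2$ on each sheet by Lemma \ref{factlem}. The set where $|f|+2y|f'|<\tau(\kappa)$ belongs to $\mathcal U$, so $|\chi(f_i)|\le\kappa$ for $i=1,2$. One of the numbers $\chi(f_i)$ is zero, since their product is. Therefore
\begin{equation}
\label{flat}
|\phi(f)|\le\varepsilon+|\phi(f_1)|\,|\phi(f_2)|\le\varepsilon+t(\kappa+t).
\end{equation}

\emph{Case 1: $\|D\|<\tau_0$.} For every $f$ in the unit ball we may apply \eqref{flat} to $(f-\chi(f))/2$ with $\kappa=1/8$. Since $t\le1/8$, this gives $t\le2\varepsilon+t/2$. Hence $t\le4\varepsilon\le2K_0\varepsilon$.

\emph{Case 2: $\|D\|\ge\tau_0$.} Choose $b\in H^\infty(Y)$ with $\chi(b)=0$, $D(b)=1$ and $\|b\|\le4/\tau_0$. Put $\zeta=\phi(b)$. Then $|\zeta|\le K_0t\le1/2$.

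For $f$ in the unit ball, the function $f_0=f-\chi(f)-D(f)b$ has norm at most $K_0$ and is annihilated by $\chi$ and $D$. So \eqref{flat} applies to $f_0/K_0$ with every $\kappa\in(0,1/2)$. Letting $\kappa\to0$, we obtain
$$
|\phi(f)-\chi(f)-\zeta D(f)|=|\phi(f_0)|\le K_0(\varepsilon+t^2).
$$
Together with \eqref{taylor} and the definition of $t$, this gives
$$
t\le\|\phi-\chi_\zeta\|\le K_0\varepsilon+(K_0+2K_0^2)t^2\le K_0\varepsilon+t/2 .
$$
Hence $t\le2K_0\varepsilon$ in this case as well.\qed

\section{Appendix}

The alternating distribution of zeros used here is due to Hoffman \cite{H}.

\subsection{Proof of Lemma \ref{factlem}}

For $z,a\in\mathbb H$ let
$$
\varrho(z,a)=\Bigl|\frac{z-a}{z-\bar a}\Bigr|,\qquad\omega(z,a)=1-\varrho(z,a)^2=\frac{4\Imag z\,\Imag a}{|z-\bar a|^2}.
$$
The function $\varrho$ is a metric, and $\omega=\cosh^{-2}(d/2)$, where $d=\log\frac{1+\varrho}{1-\varrho}$ is the hyperbolic distance. It follows that
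\begin{equation}
\label{harnack}
\varrho(a,a')\le1/3\quad\Longrightarrow\quad\omega(z,a)\le2\,\omega(z,a')\quad\text{for all }z .
\end{equation}

We may assume that $f\not\equiv0$. Write $f=BO$, where $B$ is a Blaschke product and $O$ is a zero-free function with $\|O\|\le1$. We split the zeros of $f$, counted with multiplicity, into two sequences $Z_1,Z_2$ in two steps.

First choose a maximal collection of disjoint pairs of zeros $\{a,a'\}$ with $\varrho(a,a')\le2\kappa/3$. Put one member of each pair in $Z_1$ and the other in $Z_2$. Then, in each strip $2^k\le\Imag a<2^{k+1}$, $k\in\mathbb Z$, list the remaining zeros in order of their real parts and put them alternately in $Z_1$ and $Z_2$.

Let $B=B_1B_2$ be the corresponding factorization, and let $f_i=B_i\sqrt O$. Set $\sigma_i(z)=\sum_{a\in Z_i}\omega(z,a)$. We claim that
\begin{equation}
\label{balance}
\sigma_1+\sigma_2\le C(1+\sigma_i),\qquad i=1,2,
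\end{equation}
with an absolute constant $C$.

By \eqref{harnack} the two members of a pair give contributions that agree up to a factor $2$. For an unpaired zero $a$ in the $k$-th strip, \eqref{harnack} allows us to replace $\omega(z,a)$ by $\omega(z,\Real a+2^ki)$, again up to a factor $2$. As a function of $\Real a$ the latter first increases and then decreases, and its maximum is
$$
m_k=\frac{4\cdot2^k\Imag z}{(2^k+\Imag z)^2}.
$$
So the modified sums over the unpaired zeros of $Z_1$ and of $Z_2$ in this strip differ by at most $2m_k$. Since $\sum_km_k$ is bounded by an absolute constant, \eqref{balance} follows.

Now suppose that $|f_i(z)|>\kappa$ for some $i$ and some $z=x+iy$. Then $|O(z)|>\kappa^2$ and $|B_i(z)|>\kappa$. Since $|B_i|^2\le e^{-\sigma_i}$, inequality \eqref{balance} bounds $\sigma_1(z)+\sigma_2(z)$ in terms of $\kappa$. Also, $Z_i$ has no point $a$ with $\varrho(z,a)\le\kappa$.

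At most one zero of $f$ satisfies $\varrho(z,a)\le\kappa/3$. Indeed, if there were two, then by maximality one of them would belong to a pair. Both $Z_1$ and $Z_2$ would then contain a point within distance $\kappa$ of $z$.

Let $b$ be the Blaschke factor of this zero if it exists, and let $b=1$ otherwise. Put $F=f/b$, so that $\|F\|\le1$. For $\varrho\ge\kappa/3$ we have $\log(1/\varrho)\le C(\kappa)(1-\varrho^2)$. Hence $|F(z)|\ge c$ for some $c=c(\kappa)\in(0,1)$.

If $|b(z)|\ge c/4$, then $|f(z)|\ge c^2/4$. Otherwise $b$ is a Blaschke factor, and
$$
2y|f'(z)|\ge(1-|b(z)|^2)|F(z)|-|b(z)|\cdot2y|F'(z)|\ge\frac{15c}{16}-\frac c4\ge\frac c2 .
$$
In both cases $|f(z)|+2y|f'(z)|\ge c^2/4$. Thus the lemma holds with $\tau(\kappa)=c^2/4$.\qed

\end{document}
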